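\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand\sO{{\mathcal O}}
\newcommand\sE{{\mathcal E}}
\newcommand\sH{{\mathcal H}}
\newcommand\sK{{\mathcal K}}
\newcommand\rz{{\mathbf Z}}
\newcommand\rqq{{\mathbf Q}}
\newcommand\rr{{\mathbf R}}
\newcommand\rc{{\mathbf C}}
\newcommand\rd{{\mathbf D}}
\newcommand\id{{\rm id}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\subjclass[2020]{14F08, 14E05, 14K12}
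\keywords{Derived invariants, Rouquier isomorphism, irregular fibrations, Albanese map, \'etale covers}

\title{Derived equivalence and arbitrary irregular fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that derived equivalent smooth projective complex varieties have the same higher irrational pencils, with no hypothesis on the varieties or on the bases. Corresponding bases have the same dimension, isogenous Albanese varieties, and a common finite cover. This follows from a theorem on the Albanese maps: the finite parts of their Stein factorizations have a common finite \'etale cover. We deduce the derived invariance of the algebra generated by $H^1$, and of all positive-dimensional components of $V^{n-1}(\omega)$. Finally, we show that the Kodaira dimensions of the bases are not derived invariant, and that an equivalence of minimal threefolds with infinite fundamental group may lift to no nontrivial \'etale cover.
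\end{abstract}
\maketitle

\section{Introduction}

Let $\rd(X)$ be the bounded derived category of coherent sheaves on a smooth projective complex variety $X$ of dimension $n$. Popa and Schnell \cite{PS} proved that $\rd(X)$ determines the Albanese variety up to isogeny. It is then natural to ask how much it remembers of the Albanese \emph{map}, and in particular of the fibrations of $X$ onto irregular varieties.

Popa \cite{Po} conjectured that $\rd(X)$ determines the non-vanishing loci
$$V^i(\omega_X)=\{\,\alpha\in\Pic^0(X)\mid H^i(X,\omega_X\otimes\alpha)\neq0\,\},$$
at least around the origin. His geometric motivation was that derived equivalent varieties should have the same types of irregular fibrations. The conjecture only controls bases with non-surjective Albanese map, and he suggested that this restriction should be removable by other methods. Lombardi \cite{Lo2} proved the invariance of fibrations onto curves of genus at least two. He also treated certain $\chi$-positive bases of higher dimension, assuming the invariance of Hodge numbers $h^{0,k}$. Further cases are due to Caucci and Pareschi \cite{CP}. Caucci and Lombardi \cite{CL} then proved unconditionally the invariance of irregular fibrations over varieties of general type.

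In all these results the line bundles coming from the base are \emph{Rouquier stable}, meaning that the equivalence turns tensor products by them into tensor products by line bundles. This fails for general bases, already for the Fourier--Mukai transform of an abelian variety. In this paper we treat arbitrary bases.

Following \cite[\S7]{Lo2}, a \emph{$k$-higher irrational pencil} is a fibration $f\colon X\to V$ onto a normal projective variety of dimension $k\geq1$ with the following property: the Albanese map of a resolution $\widetilde V$ factors through a morphism $V\to\Alb(\widetilde V)$ which is finite onto its image. We allow $k=n$. Every fibration onto a variety of maximal Albanese dimension has exactly one such model. We set
$$P_X^{k,q}\;\stackrel{\rm def}{=}\;\{\,\mbox{isomorphism classes of $k$-higher irrational pencils $X\to V$ with $q(\widetilde V)=q$}\,\}.$$
The union $P_X$ of these sets, which may be infinite, is partially ordered by factorization. The sets $P_X^{k,q}$ are birational invariants by \cite[\S7]{Lo2}. Our first result is their derived invariance.

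\begin{theorem}\label{mainthm}
Let $X$ and $Y$ be smooth projective complex varieties with $\rd(X)\simeq\rd(Y)$. There is an isomorphism of partially ordered sets $\tau\colon P_X\to P_Y$ such that $\tau(P_X^{k,q})=P_Y^{k,q}$ for all $k$ and $q$. If $\tau(X\to V)=(Y\to W)$, then $\Alb(\widetilde V)$ and $\Alb(\widetilde W)$ are isogenous, and some normal projective variety admits finite surjective morphisms onto both $V$ and $W$.
\end{theorem}

This proves the statement on fibrations predicted in \cite{Po}, without the restriction on the Albanese map of the base. It comes from a comparison of the two Albanese maps. We write $X\to X^\flat\to\Alb(X)$ for the Stein factorization of $alb_X$.

\begin{theorem}\label{mainthm2}
Suppose that $\rd(X)\simeq\rd(Y)$. There exist a normal projective variety $T$, finite \'etale covers
$$X^\flat\longleftarrow T\longrightarrow Y^\flat,$$
and isogenies $\Alb(X)\to A_0\leftarrow\Alb(Y)$ such that, for suitable choices of the Albanese maps, the two induced morphisms $T\to A_0$ coincide.
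\end{theorem}

The closest earlier results are those of Caucci, Lombardi and Pareschi \cite{CLP} and of \cite{CL}, which identify the Stein factorizations of the maps to Rouquier stable quotients of the Albanese varieties. The Albanese dimensions were compared in \cite{Lo1} when the Kodaira dimension is non-negative. We start from the largest Rouquier stable quotient and its Stein factorization $S$. By the method of \cite{PS}, both $X^\flat$ and $Y^\flat$ are isotrivial fibrations in abelian varieties over $S$. They may have multiple fibers, and they become products over ramified covers of $S$. The new step is to show that the ramification on the two sides is the same. We do this by transporting Kummer extensions of $\rc(S)$ through the kernel of the equivalence (Lemma \ref{transport}).

We give two applications. The first extends a result of \cite[\S5]{Lo2} on the injectivity of the cup product on $H^1$, obtained there when $p_g=1$.

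\begin{cor}\label{corcup}
If $\rd(X)\simeq\rd(Y)$, then the subalgebras of $H^*(X,\rqq)$ and $H^*(Y,\rqq)$ generated by $H^1$ are isomorphic as graded algebras with Hodge structure.
\end{cor}

The components of $V^{n-1}(\omega_X)$ through the origin are derived invariant by \cite{LP}. The second application covers the translated components as well.

\begin{cor}\label{corloci}
If $\rd(X)\simeq\rd(Y)$, then the Rouquier isomorphism identifies the union of the positive-dimensional components of $V^{n-1}(\omega_X)$ with the corresponding union for $Y$.
\end{cor}

The last two results mark the limits of the theory. First, the common cover in Theorem \ref{mainthm} cannot be required to be \'etale, and the bases cannot be required to be birational or derived equivalent, whichever bijection one uses.

\begin{theorem}\label{exkod}
There are derived equivalent smooth projective sixfolds $X$ and $Y$ such that $P_Y^{4,4}$ contains a pencil whose base has Kodaira dimension one, while $P_X^{4,4}$ contains no such pencil.
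\end{theorem}

Second, one might hope to study the fibrations of \'etale covers by lifting the equivalence. This is possible for cyclic covers defined by Rouquier stable elements of $\Pic^0$ (\emph{cf}. \cite{LP}), but not in general.

\begin{theorem}\label{exlift}
For every $g\geq2$ there exist a smooth minimal threefold $X$, having an \'etale double cover with a pencil of genus $g$, and an autoequivalence of $\rd(X)$ which lifts to no connected finite \'etale cover of $X$ of degree greater than one.
\end{theorem}

We do not prove Popa's conjecture, nor the invariance of the numbers $h^{0,k}$ conjectured in \cite{Lo2}. The latter is known in all dimensions for $k=1$ by \cite{PS} and for $k=2$ by Abuaf \cite{Ab}. Our arguments are independent of both conjectures.

\section{Background material}

\subsection{Notation}
Varieties are irreducible and defined over $\rc$. A \emph{fibration} is a surjective morphism with connected fibers between normal projective varieties. We write $A\sim A'$ for isogenous abelian varieties. Throughout, $X$ and $Y$ are smooth and projective, and $p_1,p_2$ are the projections from $X\times Y$. We fix an equivalence $\Phi\colon\rd(X)\to\rd(Y)$. By Orlov's theorem \cite{Or} it has a Fourier--Mukai kernel $\sE\in\rd(X\times Y)$.

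\subsection{The kernel}
Let $\sE_x\in\rd(Y)$ and $\sE_y\in\rd(X)$ be the derived restrictions of $\sE$ to the fibers of the projections. The kernel $\sE$ defines an equivalence in both directions \cite[Remark 7.7]{Hu}, and these objects are the images of skyscraper sheaves. Hence they are simple, they have no negative self-extensions, and $\sE_y\simeq\sE_{y'}$ only if $y=y'$. Set $Z=\Supp(\sE)$, with its reduced structure. Both projections of $Z$ are surjective, and their fibers are the connected sets $\Supp(\sE_x)$ and $\Supp(\sE_y)$ \cite[Lemmas 3.29, 6.4 and 6.11]{Hu}. In particular $Z$ is connected.

The next lemma is a form of the device used to compare canonical rings in \cite{To} and \cite{CLP}.

\begin{lemma}\label{sections}
For every open subset $X'\subset X$ and every line bundle $M$ on $X$, multiplication by sections gives a bijection
$$H^0(X',M)\longrightarrow\Hom_{X'\times Y}(\sE,\sE\otimes p_1^*M).$$
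The analogous statement holds on $Y$. In particular $\End(\sE)=\rc$.
\end{lemma}

\begin{proof}
The perfect complex $\sK=\rr p_{1*}\rr\mathcal Hom(\sE,\sE)$ has derived fiber $\rr\Hom(\sE_x,\sE_x)$ at $x$. So all derived fibers of the cone of the unit $\sO_X\to\sK$ lie in degrees $\geq1$. The cone is therefore locally a complex of vector bundles in degrees $\geq1$. Tensor by $M$ and take cohomology on $X'$.
\end{proof}

\subsection{The Rouquier isomorphism}\label{secrouquier}
By \cite[Th\'eor\`eme 4.18]{Ro} and \cite[Lemma 3.1]{PS}, there is an isomorphism of algebraic groups
$$F\colon\Aut^0(X)\times\Pic^0(X)\longrightarrow\Aut^0(Y)\times\Pic^0(Y)$$
such that
\begin{equation}\label{rouq}
F(\varphi,\alpha)=(\psi,\beta)\iff p_1^*\alpha\otimes(\varphi\times\id)^*\sE\simeq p_2^*\beta\otimes(\id\times\psi)_*\sE.
\end{equation}
Let $R_X\subset\Pic^0(X)$ and $A_Y\subset\Aut^0(Y)$ be the kernel and the image of the homomorphism $\Pic^0(X)\to\Aut^0(Y)$ induced by $F$. Define $R_Y$ and $A_X$ in the same way from $F^{-1}$. Then $A_X$ and $A_Y$ are abelian varieties, and $F$ restricts to an isomorphism $r\colon R_X\to R_Y$ satisfying
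\begin{equation}\label{stable}
\sE\otimes p_1^*\alpha\simeq\sE\otimes p_2^*r(\alpha)\qquad\mbox{for all }\alpha\in R_X.
\end{equation}
We identify the identity components of $R_X$ and $R_Y$ by $r$, and denote by $Q$ their dual abelian variety. There are surjections $\kappa_X\colon\Alb(X)\to Q$ and $\kappa_Y\colon\Alb(Y)\to Q$. We put $c_X=\kappa_X\circ alb_X$ and $c_Y=\kappa_Y\circ alb_Y$.

The following proposition is due to \cite{CLP} and \cite{CL}, and refines the argument of \cite{Lo2}. We include a proof.

\begin{prop}\label{stein}
After translating $alb_Y$, the maps $c_X$ and $c_Y$ have Stein factorizations
$$X\stackrel{f}{\longrightarrow}S\stackrel{c}{\longrightarrow}Q,\qquad Y\stackrel{h}{\longrightarrow}S\stackrel{c}{\longrightarrow}Q$$
with the same finite part, and $f\circ p_1=h\circ p_2$ on $Z$.
\end{prop}

\begin{proof}
Let $\delta=c_Xp_1-c_Yp_2$. By \eqref{stable}, each cohomology sheaf $\sH$ of $\sE$ satisfies $\sH\otimes\delta^*\gamma\simeq\sH$ for all $\gamma\in\Pic^0(Q)$. Let $\nu$ be a resolution of a component of $\Supp(\sH)$, and let $e>0$ be the rank of $\nu^*\sH$. Taking determinants, we find that $(\delta\nu)^*\gamma^{\otimes e}$ is trivial for all $\gamma$. Hence $\delta\nu$ is constant. As $Z$ is connected, $\delta$ is constant on $Z$. After a translation we may assume that $\delta(Z)=0$.

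Let $S_1$ and $S_2$ be the intermediate varieties of the two Stein factorizations. The image $\Gamma$ of $Z$ in $S_1\times S_2$ lies in $S_1\times_QS_2$, so it is finite over both factors. Each map $Z\to S_i$ is surjective with connected fibers, so $\Gamma\to S_i$ is bijective. Since $S_i$ is normal and $\Gamma$ is reduced, this map is an isomorphism.
\end{proof}

Let $j_X\colon A_X\to\Alb(X)$ be the homomorphism defined by $alb_X(\varphi x)=alb_X(x)+j_X(\varphi)$. By the theorem of Nishi and Matsumura \cite{Ma}, the kernel of $\Aut^0(X)\to\Alb(X)$ is affine. So $j_X$ has finite kernel, and the same holds for $j_Y$. By Poincar\'e reducibility we can choose an integer $N>0$ and homomorphisms
$$u_X\colon\Alb(X)\to A_X,\qquad u_Y\colon\Alb(Y)\to A_Y,\qquad u_Xj_X=N,\qquad u_Yj_Y=N.$$
The dimension count in the next proof is modeled on \cite{PS}.

\begin{prop}\label{abpart}
The fibration $f$ is $A_X$-invariant, and $(u_X,\kappa_X)\colon\Alb(X)\to A_X\times Q$ is an isogeny. The same holds for $Y$. Moreover $A_X\sim A_Y$.
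\end{prop}

\begin{proof}
If $\varphi\in A_X$, then $F(\varphi,\alpha)=(\id,\beta)$ for some $\alpha$ and $\beta$. By \eqref{rouq}, $\varphi$ preserves every set $\Supp(\sE_y)$. These sets cover $X$ and are contracted by $f$. Hence $f$ is $A_X$-invariant and $\kappa_Xj_X=0$. It follows that
$$\dim A_X\leq q(X)-\dim Q=\dim A_Y.$$
By symmetry equality holds. So $j_X(A_X)$ is the identity component of $\ker\kappa_X$, and $(u_X,\kappa_X)$ is an isogeny. Finally
$$A_X\times Q\sim\Alb(X)\sim\Pic^0(X)\sim A_Y\times Q,$$
and we can cancel $Q$ by Poincar\'e reducibility.
\end{proof}

\section{Abelian subvarieties and fibrations}

We describe $P_X$ by means of a dimension function. Fix an isogeny $\Alb(X)\to A_0$. For an abelian subvariety $K\subset A_0$, let $f_K\colon X\to V_K$ be the fibration in the Stein factorization of $X\to A_0/K$, and set $d_X(K)=\dim V_K$.

\begin{defn}
The subvariety $K$ is \emph{minimal for $X$} if $d_X(K')>d_X(K)$ for every abelian subvariety $K'\subsetneq K$.
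\end{defn}

\begin{prop}\label{dictionary}
The assignment $K\mapsto f_K$ is a bijection from the set of minimal subvarieties $K\neq A_0$ onto $P_X$. For minimal $K$ and $K'$ we have $\Alb(\widetilde V_K)\sim A_0/K$, and $f_K$ factors through $f_{K'}$ if and only if $K'\subset K$.
\end{prop}

\begin{proof}
Let $\phi\colon X\to V$ be any fibration, with general fiber $G$. Let $K(\phi)$ be the image of $\Alb(G)\to A_0$. It does not depend on $G$, because it is determined by the image of $H_1(G,\rqq)$. The map $X\to A_0/K$ contracts $G$ if and only if $K\supset K(\phi)$. In particular $X\to A_0/K(\phi)$ factors rationally through $V$. We obtain surjections
$$\Alb(X)/{\rm im}\Alb(G)\longrightarrow\Alb(\widetilde V)\longrightarrow A_0/K(\phi).$$
Their composition is an isogeny, so both are isogenies.

Suppose that $\phi$ is a higher irrational pencil. It is the fibration in the Stein factorization of $X\to\Alb(\widetilde V)$, so $\phi=f_{K(\phi)}$ and $K(\phi)\neq A_0$. Let $K'\subset K(\phi)$ satisfy $d_X(K')=\dim V$. The morphism $V_{K'}\to V$ is generically finite with connected fibers, hence birational. So $f_{K'}$ contracts $G$, and $K'=K(\phi)$. Thus $K(\phi)$ is minimal.

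Conversely, let $K\neq A_0$ be minimal. Then $\dim V_K>0$, since the image of $X$ generates $A_0$. We have $K(f_K)\subset K$ and $d_X(K(f_K))\leq d_X(K)$, so $K(f_K)=K$. Thus $\Alb(\widetilde V_K)\to A_0/K$ is an isogeny. Every fiber of $f_K$ is connected, and is therefore contracted by $X\to\Alb(\widetilde V_K)$. The induced morphism $V_K\to\Alb(\widetilde V_K)$ is finite, so $f_K\in P_X$.

The assertion on factorizations follows from the equality $K(f_{K'})=K'$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{mainthm2}}
We keep the notation of \S\ref{secrouquier}. For an open subset $U\subset S$ we write $X_U=f^{-1}(U)$ and $Y_U=h^{-1}(U)$. The fibration $f$ factors through a fibration $X^\flat\to S$, so $\rc(S)$ is algebraically closed in $\rc(X^\flat)$. We fix an algebraic closure of $\rc(S)$.

Let $\alpha\in\Pic^0(X)$ be a torsion element with $f_*\alpha\neq0$. Choose a trivialization of a positive power $\alpha^m$ and a nonzero section $s\in H^0(X_U,\alpha)$. Then $s^m\in H^0(X_U,\sO_X)=\sO_S(U)$, and we define the Kummer extension
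$$L_\alpha\;\stackrel{\rm def}{=}\;\rc(S)\big(\sqrt[m]{s^m}\,\big).$$
It does not depend on the choices, since $f_*\alpha$ has generic rank one. A finite extension of $\rc(S)$ is \emph{$X$-admissible} if it is contained in a compositum of fields of the form $L_\alpha$. We define $Y$-admissible extensions in the same way.

\begin{lemma}\label{etale}
If $L$ is $X$-admissible, then the normalization of $X^\flat$ in the field $\rc(X^\flat)\otimes_{\rc(S)}L$ is \'etale over $X^\flat$.
\end{lemma}

\begin{proof}
Composita and intermediate normal covers of finite \'etale covers are \'etale. So we may assume that $L=L_\alpha$. The bundle $\alpha$ comes from an $m$-torsion line bundle on $\Alb(X)$, and hence from one on $X^\flat$, which we call $\alpha^\flat$. By the projection formula, $s$ descends to a section of $\alpha^\flat$ over the preimage of $U$. The generic fiber of the \'etale $\mu_m$-cover defined by $\alpha^\flat$ is obtained by adjoining an $m$-th root of $s^m$. Each of its components is therefore the normalization in the statement.
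\end{proof}

\begin{lemma}\label{transport}
Let $\alpha\in\Pic^0(X)$ satisfy $f_*\alpha\neq0$. Then:
\begin{enumerate}
\item[$(i)$] $\alpha\in R_X$;
\item[$(ii)$] for $\beta=r(\alpha)$ and every open subset $U\subset S$, we have $H^0(X_U,\alpha)\simeq H^0(Y_U,\beta)$;
\item[$(iii)$] if $\alpha$ is torsion, then $L_\alpha=L_\beta$.
\end{enumerate}
In particular, an extension of $\rc(S)$ is $X$-admissible if and only if it is $Y$-admissible.
\end{lemma}

\begin{proof}
$(i)$ A nonzero section of $\alpha$ over some $X_U$ has no zeros on a general fiber of $f$, because $\alpha$ is numerically trivial. After shrinking $U$, it trivializes $\alpha$ on $X_U$. For $y\in Y_U$ the object $\sE_y$ is supported in $X_U$ by Proposition \ref{stein}, so $\alpha\otimes\sE_y\simeq\sE_y$. Write $F(\id,\alpha)=(\psi,\beta)$. Restricting \eqref{rouq} to $X\times\{y\}$ gives $\alpha\otimes\sE_y\simeq\sE_{\psi^{-1}(y)}$. Thus $\psi$ fixes $Y_U$ pointwise, and $\psi=\id$.

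$(ii)$ Fix an isomorphism $\epsilon\colon\sE\otimes p_1^*\alpha\to\sE\otimes p_2^*\beta$ on $X\times Y$. For any $U$, Proposition \ref{stein} shows that $Z\cap(X_U\times Y)$ and $Z\cap(X\times Y_U)$ are both contained in $X_U\times Y_U$. So the groups of morphisms in Lemma \ref{sections} can be computed on $X_U\times Y_U$, and we obtain
$$H^0(X_U,\alpha)\simeq\Hom(\sE,\sE\otimes p_1^*\alpha)\stackrel{\epsilon}{\simeq}\Hom(\sE,\sE\otimes p_2^*\beta)\simeq H^0(Y_U,\beta).$$

$(iii)$ Let $t\in H^0(Y_U,\beta)$ correspond to a nonzero section $s\in H^0(X_U,\alpha)$, so that $\epsilon\circ s=t$. Iterating $\epsilon$ gives isomorphisms on $X\times Y$
$$\epsilon_i\colon\sE\otimes p_1^*\alpha^i\longrightarrow\sE\otimes p_2^*\beta^i.$$
Multiplication by a section commutes with all morphisms. By induction it follows that $\epsilon_i\circ s^i=t^i$ on $X_U\times Y_U$.

If $\alpha^m$ is trivial, then so is $\beta^m$. After we trivialize both, $\epsilon_m$ becomes an automorphism of $\sE$ on all of $X\times Y$, and hence a scalar $\lambda\in\rc^*$. Regard $s^m$ and $t^m$ as functions on $U$. The function
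$$\lambda\cdot(fp_1)^*s^m-(hp_2)^*t^m$$
acts as zero on the restriction of $\sE$ to $X_U\times Y_U$. So it vanishes on $Z\cap(X_U\times Y_U)$. On this set the maps $fp_1$ and $hp_2$ agree and have image $U$. Therefore $\lambda s^m=t^m$ in $\rc(S)$, and $L_\alpha=L_\beta$.

The last assertion follows by symmetry between $X$ and $Y$.
\end{proof}

The group $A_X$ acts on $X^\flat$, because $alb_X$ is equivariant. The following lemma shows that the cover which splits off this action is admissible.

\begin{lemma}\label{split}
There exist a normal variety $S_X$, a finite Galois cover $S_X\to S$ with $\rc(S_X)$ an $X$-admissible extension, and a finite \'etale cover $A_X\times S_X\to X^\flat$ over $S$. The composition
$$A_X\times S_X\longrightarrow X^\flat\longrightarrow\Alb(X)\xrightarrow{(u_X,\kappa_X)}A_X\times Q$$
is $(\varphi,z)\mapsto(N\varphi,c(\bar z))$, where $\bar z$ is the image of $z$ in $S$.
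\end{lemma}

\begin{proof}
Let $v\colon X^\flat\to A_X$ be the morphism induced by $u_X$. It satisfies $v(\varphi x)=v(x)+N\varphi$. Hence the action map
$$A_X\times v^{-1}(0)\longrightarrow X^\flat$$
is the pullback along $v$ of multiplication by $N$ on $A_X$. It is a finite \'etale cover with group $A_X[N]$, and in particular $v^{-1}(0)$ is normal. Let $S_X$ be a connected component of $v^{-1}(0)$, and let $G\subset A_X[N]$ be its stabilizer. Then $A_X\times S_X\to X^\flat$ is \'etale and Galois with group $G$, which acts by $g(\varphi,z)=(\varphi-g,gz)$.

Since $f$ is $A_X$-invariant, the map $A_X\times S_X\to S$ factors through $S_X$. This gives the stated formula and shows that $S_X\to S$ is surjective. It is also finite, because $S_X$ is finite over $\ker u_X$, which is finite over $Q$ by Proposition \ref{abpart}.

The field $\rc(S_X)^G$ is finite over $\rc(S)$ and is contained in $\rc(A_X\times S_X)^G=\rc(X^\flat)$. So it equals $\rc(S)$. Thus $\rc(S_X)$ is Galois over $\rc(S)$ and is generated by eigenfunctions of the abelian group $G$. The eigensheaves of the cover $A_X\times S_X\to X^\flat$ are pullbacks under $v$ of $N$-torsion elements of $\Pic^0(A_X)$. A nonzero eigenfunction $s\in\rc(S_X)$ is regular over some open subset $U\subset S$. It therefore defines a nonzero section over $X_U$ of an $N$-torsion element $\alpha\in\Pic^0(X)$, and $\rc(S)(s)=L_\alpha$. Hence $\rc(S_X)$ is $X$-admissible.
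\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm2}]
Apply Lemma \ref{split} to $X$ and to $Y$. Let $S'$ be the normalization of $S$ in the compositum $L=\rc(S_X)\cdot\rc(S_Y)$. By Lemma \ref{transport}, $L$ is both $X$-admissible and $Y$-admissible.

By Lemma \ref{etale}, the normalization of $X^\flat$ in $\rc(X^\flat)\otimes_{\rc(S)}L$ is \'etale over $X^\flat$. Its pullback to $A_X\times S_X$ is finite \'etale, and hence normal. Since $\rc(S_X)\subset L$, one of its components has function field
$$\rc(A_X\times S_X)\otimes_{\rc(S_X)}L=\rc(A_X\times S').$$
This component is $A_X\times S'$. It follows that $A_X\times S'\to X^\flat$ is finite \'etale. In the same way $A_Y\times S'\to Y^\flat$ is finite \'etale.

By Proposition \ref{abpart} we may choose an isogeny $\theta\colon A_X\to A_Y$. Set
$$T=A_X\times S',\qquad A_0=A_Y\times Q.$$
The variety $T$ is a finite \'etale cover of $X^\flat$, and also of $Y^\flat$ through $\theta\times\id$. We map $\Alb(X)$ and $\Alb(Y)$ to $A_0$ by the isogenies $(\theta u_X,\kappa_X)$ and $(u_Y,\kappa_Y)$. By Lemma \ref{split}, both induced morphisms $T\to A_0$ send $(\varphi,z)$ to $(N\theta(\varphi),c(\bar z))$.
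\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take $T$ and $A_0$ as above. For an abelian subvariety $K\subset A_0$, let $f_K\colon X\to V_K$ and $h_K\colon Y\to W_K$ be the associated fibrations. The varieties $X$, $Y$ and $T$ have the same image in $A_0/K$, so $d_X(K)=d_Y(K)$. Consequently the same subvarieties are minimal for $X$ and for $Y$. By Proposition \ref{dictionary}, the rule $\tau(f_K)=h_K$ defines an isomorphism of partially ordered sets. The bases have the same dimension, and their Albanese varieties are both isogenous to $A_0/K$.

Let $T\to T_K\to A_0/K$ be the Stein factorization. The surjection $T\to X^\flat\to V_K$ contracts the fibers of $T\to T_K$, because $V_K$ is finite over $A_0/K$. It induces a finite surjective morphism $T_K\to V_K$. The same argument gives a finite surjective morphism $T_K\to W_K$.
\end{proof}

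\begin{rmk}\label{stablebases}
The bijection $\tau$ depends on the choices of $u_X$, $u_Y$ and $\theta$. The group $A_X$ acts on each $V_K$, compatibly with the translation action of $A_Y\times\{0\}$ on $A_0/K$. If it acts trivially on $V_K$, then $K\supset A_Y\times\{0\}$. Whenever this inclusion holds, $A_0/K$ is a quotient of $Q$. Then $V_K=W_K$ is given by the Stein factorization of $S\to A_0/K$, and $f_K$ and $h_K$ factor through $S$. This applies when $V_K$ is of general type, since $\Aut(V_K)$ is then finite. We thus recover the base-preserving bijections of \cite{Lo2} and \cite{CL}.
\end{rmk}

\section{Applications to cohomology and non-vanishing loci}

\begin{proof}[Proof of Corollary \ref{corcup}]
The two subalgebras are the images of $H^*(A_0,\rqq)$. The projections from $X\times_{X^\flat}T$ and $Y\times_{Y^\flat}T$ to $T$ are fibrations of smooth projective varieties. Their fiber product over $T$ therefore has a component dominating both $X$ and $Y$. Let $M$ be a resolution of this component. The two maps $M\to A_0$ coincide.

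Pullback along a surjective morphism of smooth projective varieties is injective on rational cohomology. So the kernels of $H^*(A_0,\rqq)\to H^*(X,\rqq)$ and $H^*(A_0,\rqq)\to H^*(Y,\rqq)$ both equal the kernel of $H^*(A_0,\rqq)\to H^*(M,\rqq)$.
\end{proof}

For a fibration $\phi\colon X\to C$ onto a curve of positive genus, let $\Pic^0(X,\phi)$ be the subgroup of $\Pic^0(X)$ consisting of the bundles which are trivial on a general fiber. Equivalently, these are the $\alpha\in\Pic^0(X)$ with $\phi_*\alpha\neq0$. The identity component of this group is $\phi^*\Pic^0(C)$. By Beauville's theorem \cite[Corollaire 2.3]{Be} and Serre duality, the union of the positive-dimensional components of $V^{n-1}(\omega_X)$ is
\begin{equation}\label{beauville}
\bigcup_{g(C)\geq2}\Pic^0(X,\phi)\;\cup\;\bigcup_{g(C)=1}\big(\Pic^0(X,\phi)\smallsetminus\phi^*\Pic^0(C)\big).
\end{equation}

\begin{proof}[Proof of Corollary \ref{corloci}]
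Let $\phi=f_K\colon X\to C$ be a fibration onto a curve of positive genus. Suppose first that $A_X$ acts nontrivially on $C$. Then $C$ is elliptic and the action is transitive, so $\phi$ is smooth. A numerically trivial line bundle which is trivial on a general fiber is then trivial on all fibers, and comes from $C$. So $\phi$ contributes nothing to \eqref{beauville}.

Otherwise, by Remark \ref{stablebases}, $\phi$ and $\phi'=h_K\colon Y\to C$ are induced by the same morphism $S\to C$. If $\phi_*\alpha\neq0$, then $f_*\alpha\neq0$. Applying Lemma \ref{transport} to the preimages of open subsets of $C$, we get $\alpha\in R_X$ and $\phi'_*r(\alpha)\neq0$. By symmetry, $r$ restricts to an isomorphism of algebraic groups
$$\Pic^0(X,\phi)\simeq\Pic^0(Y,\phi'),$$
which preserves identity components. We conclude by \eqref{beauville}, applied to both $X$ and $Y$.
\end{proof}

\section{Further results}

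\subsection{The Kodaira dimension of the bases}

\begin{proof}[Proof of Theorem \ref{exkod}]
Let $A$ be an abelian surface with $\End(A)=\rz$ and with a polarization $\lambda\colon A\to\widehat A$ of type $(1,2)$. The group $H=\ker\lambda$ is a subgroup of order $4$ of $A[2]$. Choose $t_1\in H\smallsetminus\{0\}$ and $t_2\in A[2]\smallsetminus H$. Then $G=\langle t_1,t_2\rangle$ satisfies $G\cap H=\langle t_1\rangle$.

For $i=1,2$ let $C_i\to E_i$ be a double cover of an elliptic curve, branched at two points. Let $t_i$ act on $A\times C_1\times C_2$ by translation on $A$, by the covering involution on $C_i$, and trivially on the other curve. This action of $G$ is free. We set
$$M=(A\times C_1\times C_2)/G,\qquad X=M\times A,\qquad Y=M\times\widehat A.$$
The sixfolds $X$ and $Y$ are derived equivalent by Mukai's theorem \cite{Mu}.

Let $A'$ be $A$ or $\widehat A$, put $B=A\times A'$, and regard $G$ as a subgroup of $A\times\{0\}$. Then
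$$M\times A'=(B\times C_1\times C_2)/G$$
has irregularity $6$ and is finite over the abelian sixfold $A_0=(B/G)\times E_1\times E_2$. So $A_0$ is isogenous to its Albanese variety. By Proposition \ref{dictionary}, every pencil of irregularity $4$ is of the form $f_K$ for an abelian surface $K\subset A_0$.

Since $A$ is simple, either $K=E_1\times E_2$, or $K$ is the image of an abelian surface $K_1\subset B$. In the first case $V_K=B/G$ has Kodaira dimension zero. In the second case
$$V_K=\big((B/K_1)\times C_1\times C_2\big)/G.$$
Indeed, the natural map onto this normal variety has connected fibers, and the variety is finite over $A_0/K$. We need three cases.
\begin{itemize}
\item If $G\cap K_1=0$, then $G$ acts freely and $\kappa(V_K)=2$.
\item If $G\subset K_1$, then $V_K=(B/K_1)\times E_1\times E_2$ and $\kappa(V_K)=0$.
\item If $G\cap K_1=\langle t_1\rangle$, then $V_K$ is a free quotient of $(B/K_1)\times E_1\times C_2$ and $\kappa(V_K)=1$.
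\end{itemize}
In each case $V_K$ is a smooth fourfold of irregularity $4$ with finite Albanese map, so $f_K$ is a $4$-higher irrational pencil.

For $A'=\widehat A$, take $K_1$ to be the graph of $\lambda$. Then $G\cap K_1=G\cap H=\langle t_1\rangle$, and we obtain the required pencil of $Y$.

For $A'=A$, the surface $K_1$ is the image of $x\mapsto(ax,bx)$ for coprime integers $a$ and $b$. Its intersection with $A\times\{0\}$ is the kernel of multiplication by $b$. Hence $G\cap K_1$ is $0$ or $G$, according as $b$ is odd or even. So every base in $P_X^{4,4}$ has Kodaira dimension $0$ or $2$.
\end{proof}

\subsection{\'Etale covers}
We say that $\Phi\colon\rd(X)\to\rd(Y)$ \emph{lifts} to a finite \'etale cover $\pi\colon X'\to X$ if there exist a finite \'etale cover $\rho\colon Y'\to Y$ and an equivalence $\Phi'\colon\rd(X')\to\rd(Y')$ such that $\Phi'\pi^*\simeq\rho^*\Phi$. Passing to right adjoints gives $\Phi\pi_*\simeq\rho_*\Phi'$. It follows that
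\begin{equation}\label{lifting}
\Phi(\pi_*\sO_{X'}\otimes\mathcal F)\simeq\rho_*\sO_{Y'}\otimes\Phi(\mathcal F)\qquad\mbox{for all }\mathcal F\in\rd(X).
\end{equation}

\begin{proof}[Proof of Theorem \ref{exlift}]
Let $\Sigma$ be a K3 surface with a fixed-point-free involution $\iota$. Let $C$ be a hyperelliptic curve of genus $g$, with hyperelliptic involution $\sigma$. The threefold
$$X=(\Sigma\times C)/(\iota,\sigma)$$
is smooth and has nef canonical bundle. Its \'etale double cover $\Sigma\times C$ has a pencil of genus $g$.

The fibration $X\to C/\sigma=\mathbf P^1$ has $2g+2$ double fibers. Their reductions $D_1,\dots,D_{2g+2}$ are disjoint Enriques surfaces. Since $\sigma$ acts by $-1$ on the tangent line at a fixed point, the normal bundle of $D=D_i$ is $\omega_D$. Hence $\omega_X|_D$ is trivial. The resolution $\sO_X(-D)\to\sO_X$ of $\sO_D$ gives
$$\rr\Hom_X(\sO_D,\sO_D)\simeq\rc\oplus\rc[-3],\qquad\rr\Hom_X(\sO_D,\omega_D)\simeq\rc[-1]\oplus\rc[-2].$$
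So each $\sO_{D_i}$ is spherical. By Seidel and Thomas \cite{ST}, it defines an autoequivalence $T_i$ with exact triangles
$$\rr\Hom(\sO_{D_i},\mathcal F)\otimes\sO_{D_i}\longrightarrow\mathcal F\longrightarrow T_i(\mathcal F).$$
Let $\Phi=T_1\circ\dots\circ T_{2g+2}$. On objects supported on $D=D_i$ it agrees with $T_i$. The triangles show that $\Phi(\sO_D)\simeq\sO_D[-2]$, and that $\omega_D$ injects into the cohomology sheaf of $\Phi(\omega_D)$ in degree zero.

Since $\Sigma$ is simply connected, $\pi_1(X)$ is the orbifold fundamental group of $\mathbf P^1$ with $2g+2$ points of order two. It is normally generated by the images of the groups $\pi_1(D_i)=\rz/2$. So a connected finite \'etale cover $\pi\colon X'\to X$ of degree greater than one is nontrivial over some $D=D_i$. For this $D$, the sheaf $\omega_D$ is a direct summand of $\pi_*\sO_{X'}\otimes\sO_D$.

If $\Phi$ lifted to $\pi$, then by \eqref{lifting} the object $\Phi(\omega_D)$ would be a direct summand of
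$$\rho_*\sO_{Y'}\otimes\sO_D[-2].$$
This complex has cohomology only in degree two, which is a contradiction.
\end{proof}

\end{document}
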